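\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\title{Stability of geodesics in critical and supercritical\\ Liouville quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\An}{\mathbb A}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\oB}{\overline B}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\around}{around}
\DeclareMathOperator{\across}{across}

\begin{document}
\maketitle

\begin{abstract}
The Liouville quantum gravity metrics are random length metrics on the plane, indexed by $\xi>0$. Above a critical value of $\xi$ they have infinite Hausdorff dimension, and a dense set of points lies at infinite distance from everything else.

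We prove strong confluence of geodesics for every $\xi$: almost surely, whenever geodesics converge to a geodesic, they eventually coincide with it away from its endpoints. This was known only in the subcritical phase.

We also show that the interiors of all geodesics are covered by countably many geodesics, and so form a set of dimension one. The number of arms of a geodesic star and the number of geodesics between two points are bounded by deterministic constants. A fixed point is joined to every other point by at most three geodesics.
\end{abstract}

\section{Introduction}\label{S_intro}

Let $h$ be a whole-plane Gaussian free field and let $\xi>0$. The \emph{Liouville quantum gravity (LQG) metric} $D=D_h$ is obtained, informally, by weighting Euclidean length by $e^{\xi h}$. There is a critical value $\xi_c$. For $\xi<\xi_c$ the metric was constructed by Ding, Dub\'edat, Dunlap and Falconet~\cite{DDDF} and Gwynne and Miller~\cite{GMu}. It is then locally bi-H\"older to the Euclidean metric, and one value of $\xi$ gives the geometry of the Brownian map. For $\xi\ge\xi_c$ the construction was completed by Ding and Gwynne~\cite{DGu}. The value $\xi_c$ corresponds to LQG with coupling constant $2$, and $\xi>\xi_c$ to central charge in $(1,25)$.

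The supercritical metric is a much wilder object. It is only lower semicontinuous, its balls are not compact, and its Hausdorff dimension is infinite. There is a dense set of \emph{singular points}, each at infinite distance from all other points (see Pfeffer~\cite{Pf} and Ding and Gwynne~\cite{DGr}). Geodesics from a fixed point are known to merge~\cite{DGr}. In this paper we describe all geodesics simultaneously, including those between exceptional points.

All results hold for every $\xi>0$. They are new for $\xi\ge\xi_c$, and we indicate below to whom they are due for $\xi<\xi_c$. Discs $B(z,r)$, diameters and topological notions are Euclidean unless $D$ is mentioned.

\subsection{Stable geodesics}

Le Gall~\cite{LG} showed that geodesics to the root of the Brownian map merge before they reach it. Angel, Kolesnik and Miermont~\cite{AKM} deduced that a geodesic with one typical endpoint attracts all nearby geodesics. They called such a geodesic \emph{stable}, and any other a \emph{ghost}. Miller and Qian~\cite{MQ} proved that the Brownian map has no ghosts, a property known as \emph{strong confluence}. For subcritical LQG, these three steps were taken by Gwynne and Miller~\cite{GMc}, by Gwynne, Pfeffer and Sheffield~\cite{GPS}, and by Bhatia and Kavvadias~\cite{BK}. For $\xi\ge\xi_c$, to our knowledge, only the first step had been taken.

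\begin{thm}\label{T_stable}
Almost surely, the following holds. Let $\g$ be a geodesic between distinct points $x,y$, and let $\g_n$ be geodesics converging to $\g$ in the Euclidean Hausdorff distance. Then for every $\eps>0$ and all large $n$, the sets $\g_n$ and $\g$ coincide outside $B(x,\eps)\cup B(y,\eps)$.
\end{thm}

No convergence with respect to $D$ is assumed. When $\xi>\xi_c$, the lengths of the $\g_n$ may even tend to infinity.

The proof in~\cite{BK} uses the H\"older continuity of $D$, an independence theorem along geodesics from~\cite{GMu}, and Gwynne's theorem~\cite{Gw} that any two points are joined by finitely many geodesics. These are subcritical results, and we use none of them.

\subsection{The geodesic frame}

Call a point \emph{rational} if both its coordinates are. Almost surely, any two rational points $a,b$ are joined by a unique geodesic, denoted $[a,b]$. Our next result says that a geodesic can be exceptional only at its ends.

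\begin{thm}\label{T_typical}
Almost surely, for every geodesic $\g:[0,T]\to\CC$ and all $0<s<t<T$, the segment $\g[s,t]$ is the only geodesic between its endpoints. Moreover, it is contained in $[a,b]$ for some rational $a,b$.
\end{thm}

\begin{defn}
The \emph{geodesic frame} is the union of all geodesics with their endpoints removed.
\end{defn}

\begin{cor}\label{C_frame}
Almost surely, the geodesic frame has Hausdorff dimension $1$ with respect to $D$.
\end{cor}

Thus a supercritical LQG space has infinite dimension, yet all travel in it takes place on a one-dimensional set. The Brownian case of Corollary~\ref{C_frame} was conjectured in~\cite{AKM} and proved in~\cite{MQ}. For $\xi<\xi_c$, both statements are in~\cite{BK}.

\subsection{Geodesic stars and networks}

\begin{defn}
A point is a \emph{$k$-star} if it is a common endpoint of $k$ non-constant geodesics which are otherwise disjoint.
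\end{defn}

\begin{thm}\label{T_stars}
There is a deterministic $k=k(\xi)<\infty$ such that, almost surely, there are no $(k+1)$-stars, and any two points are joined by at most $k^2$ geodesics.
\end{thm}

\begin{thm}\label{T_three}
Fix $a\in\CC$. Almost surely, every point is joined to $a$ by at most three geodesics.
\end{thm}

For $\xi<\xi_c$, see~\cite{Gw,BK}. Theorem~\ref{T_stars} is perhaps unexpected when $\xi>\xi_c$. A tie between finitely many geodesics imposes finitely many conditions on the endpoints, and these range over an infinite-dimensional space.

\subsection{Transit points}

All of these results come from the following one.

\begin{pro}\label{P_transit}
Almost surely, for all $R,\eta>0$ there is a finite set of points which meets every geodesic that lies in $B(0,R)$ and has diameter at least $\eta$.
\end{pro}

The starting point is the main idea of~\cite{AKM}. A typical geodesic is flanked on both sides by unique geodesics which overlap it, and by planarity every nearby geodesic is squeezed through the overlap. We carry this out for all $\xi$ in Section~\ref{S_near}.

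In Section~\ref{S_traps} we place such a bottleneck in the middle of a tunnel, which is dug by adding a smooth function to $h$. A geodesic through the tunnel has to pass through one specific point. We then show that a geodesic is very unlikely to avoid all such \emph{traps}, since a tunnel could be dug at any of a large number of places along it.

Flanking geodesics are also central in~\cite{MQ,BK}. Steering geodesics with bump functions goes back to~\cite{GMu}, and is used in~\cite{BK} to steer them into bottlenecks. Counting modifications of the field by the Cameron--Martin formula is the method of~\cite{DGu}, and is related to lattice arguments such as that of van den Berg and Kesten~\cite{vdBK}. What we add is the design of the tunnels, which tolerates singular points, and a small \emph{toll} charged for each trap visited. The toll turns the avoidance of traps into a statement about two distances. Unlike the route of a geodesic, these change in a controlled way under local modifications, and so we need no Markov property along geodesics.

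\section{Preliminaries}\label{S_prelims}

\subsection{The LQG metric}

A \emph{path} is a curve of finite $D$-length, parametrized by that length. A \emph{loop} is a closed path. It \emph{surrounds} a set if the set lies in the bounded components of its complement.

We use the following defining properties of the metric~\cite{GMu,DGu}.
\begin{enumerate}[nosep,label=(\alph*)]
\item $D_h$ is a lower semicontinuous length metric with values in $[0,\infty]$.
\item For a deterministic open set $U$, the paths in $U$ and their lengths are determined by $h|_U$.
\item Almost surely, for all continuous $f$, the $D_{h+f}$-length of a path $P$ is $\len_f P=\int e^{\xi f(P(t))}\,dt$. We write $\len=\len_0$.
\item For fixed $z$ and $r>0$, the metric $D_h(r\,\cdot+z,r\,\cdot+z)$ is a constant multiple of $D_{h(r\,\cdot+z)}$.
\end{enumerate}
Adding a constant to $h$ does not change geodesics. Modulo constants, $h(r\,\cdot+z)$ has the law of $h$.

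Let $\An(z;r,s)=B(z,s)-\oB(z,r)$. For an annulus $\An$, let $\across\An$ be the $D$-distance between its boundary circles. Let $\around\An$ be the infimum of the lengths of loops in $\An$ surrounding its inner disc.

\begin{pro}[Pfeffer~\cite{Pf}; Ding and Gwynne~\cite{DGr}]\label{P_known}
There is a $\chi=\chi(\xi)>0$ such that the following hold.
\begin{enumerate}[nosep,label=(\roman*)]
\item Almost surely, for each $R$ there is a $C$ with $|z-z'|\le CD(z,z')^\chi$ on $B(0,R)$. Also, $D(B(0,R),\partial B(0,R'))\to\infty$ as $R'\to\infty$.
\item Almost surely, any two non-singular points are joined by a geodesic. The rational points are non-singular, and are $D$-dense among the non-singular points.
\item For any two fixed annuli, $\around\An'/\across\An$ has finite moments of all orders.
\end{enumerate}
\end{pro}

Part (iii) is a consequence of the superpolynomial concentration of distances between non-trivial connected sets, proved in~\cite{Pf}. Part (i), the Arzel\`a--Ascoli theorem and lower semicontinuity give the next lemma, in which paths are extended to be constant after their final time.

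\begin{lem}\label{L_AA}
Almost surely, every sequence of paths of bounded length starting in a bounded set has a uniformly convergent subsequence. The limit is $1$-Lipschitz for $D$, and its length is at most the lower limit of the lengths.
\end{lem}

For smooth, compactly supported $\phi$, the Cameron--Martin formula reads
\begin{equation}\label{E_CM}
\PP(h\in F)=\EE\Big[\mathbf 1_F(h+\phi)\exp\big(-(h,\phi)_\nabla-\tfrac12(\phi,\phi)_\nabla\big)\Big].
\end{equation}
Here $h$ is either taken modulo constants, or normalized to have mean zero on a circle disjoint from the support of $\phi$. The Dirichlet product $(\cdot,\cdot)_\nabla$ is invariant under translations and dilations.

Fix a countable family $\mathcal F$ of smooth, compactly supported functions $\CC\to[0,1]$ with the following property. Whenever a compact set lies in an open set, some $f\in\mathcal F$ equals $1$ on the former and is supported in the latter.

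The events below are built by countably many Boolean operations from statements that finitely many paths with Borel properties exist. Such statements define analytic sets, so all events are measurable after completion.

\subsection{Short loops}

Short loops will replace the continuity of $D$. Put $U=\An(0;\frac12,7)$. An event $E$ is \emph{local} if it is determined by $h|_U$ modulo constants, and $E(z,r)$ then denotes the same event for $h(r\,\cdot+z)$. Let $\eps_n=16^{-10n}$ and
\[
\mathcal G_n=\{(z,16^{-m}):\ z\in16^{-11n}\ZZ^2,\ m\in\ZZ,\ 10n\le m\le11n\}.
\]

\begin{lem}\label{L_cover}
There is a $p_0<1$ such that the following holds for each local event $E$ with $\PP(E)\ge p_0$. Almost surely, for every $R$ and all large $n$, each point of $B(0,R)$ lies in $B(z,r)$ for some $(z,r)\in\mathcal G_n$ such that $E(z,r)$ occurs.
\end{lem}

\begin{proof}
We use the near-independence of the field in disjoint concentric annuli \cite[Lemma~3.1]{GMl}. It states that for any $a>0$, if $p_0$ is close enough to $1$, then for fixed $z$ the probability that $E(z,16^{-m})$ fails for $n$ consecutive values of $m$ is $O(e^{-an})$. Take $e^{a}=16^{23}$, sum over the $O(16^{22n})$ relevant centres, and apply the Borel--Cantelli lemma.
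\end{proof}

\begin{lem}\label{L_loops}
The following hold almost surely.
\begin{enumerate}[nosep,label=(\roman*)]
\item Every point of a non-constant path is surrounded by loops of arbitrarily small length and diameter.
\item For every Euclidean arc $\alpha$ and $\eta>0$, there is a path in the $\eta$-neighbourhood of $\alpha$ whose ends are within $\eta$ of those of $\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $y$ be the point, and let $P$ be a non-constant path starting at $y$. Apply Lemma~\ref{L_cover} to the event $\{\around\An(0;5,6)<C\across\An(0;1,2)\}$, with $C$ large. If $y\in B(z,r)$, then $\across\An(z;r,2r)$ is at most the time at which $P$ leaves $B(y,3r)$. This time tends to $0$ with $r$.

(ii) By Proposition~\ref{P_known}(iii), every annulus with rational centre and radii contains a loop surrounding its inner disc. Place small, thin, congruent annuli along $\alpha$, so that consecutive ones cross. Consecutive loops then intersect.
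\end{proof}

We also need a quantitative version. Call a point $x$ \emph{$\rho$-regular} if
\[
\max\{\around\An(x;2\rho,3\rho),\ \around\An(x;8\rho,9\rho)\}<\rho^{-1/2}\across\An(x;\rho,2\rho).
\]
By Proposition~\ref{P_known}(iii) and scaling, for all $R$ and $q$,
\begin{equation}\label{E_reg}
\PP\big(\text{all points of }\tfrac\rho2\ZZ^2\cap B(0,R)\text{ are $\rho$-regular}\big)=1-O(\rho^q).
\end{equation}

\subsection{Uniqueness of geodesics}

We record a standard perturbation argument, in a form which allows random endpoints.

\begin{lem}\label{L_unique}
Let $G$ be a deterministic closed set. Let $X,Y$ be compact sets, determined by $h$ modulo constants, which do not change when a smooth function compactly supported in $G^c$ is added to $h$. Then almost surely all shortest paths from $X$ to $Y$ coincide outside $G$.
\end{lem}

\begin{proof}
Let $\psi\in\mathcal F$ be supported in $G^c$. If $D(X,Y)<\infty$, then $t\mapsto D_{h+t\psi}(X,Y)$ is locally Lipschitz, and so differentiable at almost every $t$. By~\eqref{E_CM} and Fubini's theorem, it is almost surely differentiable at $0$. For any shortest path $P$, this function is at most $\len_{t\psi}P$, with equality at $t=0$. Its derivative at $0$ is therefore $\xi\int\psi(P(s))\,ds$. Hence all shortest paths give the same integral to every such $\psi$, and these integrals determine the trace outside $G$.
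\end{proof}

Taking $G=\emptyset$, we find that shortest paths between rational points are unique. So are shortest paths between disjoint closed discs with rational centres and radii. Note that a sub-segment of a unique geodesic is the unique geodesic between its own endpoints.

\subsection{Confluence at a fixed point}

The \emph{filled ball} $\mathcal B^\bullet_s(a)$ is the union of the compact set $\{z:D(a,z)\le s\}$ and the bounded components of its complement.

\begin{pro}[Gwynne and Miller~\cite{GMc}; Ding and Gwynne~\cite{DGr}]\label{P_root}
Fix $a\in\CC$. The following hold almost surely.
\begin{enumerate}[nosep,label=(\roman*)]
\item Any two non-constant geodesics from $a$ agree on some initial time interval.
\item For all $0<t<s$, the geodesics from $a$ to rational points outside $\mathcal B_s^\bullet(a)$ have only finitely many distinct restrictions to $[0,t]$.
\end{enumerate}
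\end{pro}

Part (ii) is confluence across a metric annulus. It is stated in these papers for leftmost geodesics from $a$ to points of $\partial\mathcal B^\bullet_s(a)$. The geodesics in (ii) reach this boundary at time $s$, and they are leftmost because they are unique.

\section{Confluence near a typical geodesic}\label{S_near}

In this section we adapt the argument of \cite[Section~3]{AKM}. We fix a realization for which the almost sure statements above hold, with Proposition~\ref{P_root} holding for all rational $a$.

\begin{lem}\label{L_merge}
Let $a,b$ be rational, let $P=[a,b]$, and let $0<t'<t<D(a,b)$ with $b\notin\mathcal B^\bullet_t(a)$. If $x_n$ are rational and $D(x_n,P(t))\to0$, then $[a,x_n]$ agrees with $P$ on $[0,t']$ for all large $n$.
\end{lem}

\begin{proof}
Take $s\in(t',t)$. The part of $P$ from $P(t)$ to $b$ avoids the closed $D$-ball of radius $s$ about $a$. Hence $P(t)$ lies in the open set $\CC-\mathcal B_s^\bullet(a)$, and so does $x_n$ for large $n$. By Lemma~\ref{L_AA} and uniqueness, $[a,x_n]$ converges uniformly to $P|_{[0,t]}$. By Proposition~\ref{P_root}(ii), the restrictions to $[0,t']$ take finitely many values, so they are eventually constant.
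\end{proof}

\begin{pro}\label{P_sandwich}
For distinct rational $a,b$, there is a point $p$ with the following property. If geodesics $Q_n$ converge uniformly to $[a,b]$, then $p\in Q_n$ for all large $n$.
\end{pro}

\begin{proof}
Let $P=[a,b]$. Choose $t_0>0$ so small that $b\notin\mathcal B^\bullet_{2t_0}(a)$, and put $p=P(t_0)$. By the Schoenflies theorem, there is a homeomorphism $\Psi$ of $\CC$ taking $P$ onto $[-2,2]$ and $p$ to $0$. Say that $z$ is \emph{above} or \emph{below} $P$ according to the sign of $\operatorname{Im}\Psi(z)$. Put $W=\Psi^{-1}(B(0,1))$. Choose $\tau\in(0,t_0)$ so that $W$ contains the $D$-ball of radius $6\tau$ about $p$.

Every interior point of $P$ is a $D$-limit of rational points above $P$. Indeed, the small loops around it given by Lemma~\ref{L_loops}(i) meet $P$ at nearby times and contain points above $P$. These points can be approximated by Proposition~\ref{P_known}(ii).

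By Lemma~\ref{L_merge}, there is therefore a rational point $v_+$ above $P$, within $D$-distance $\tau$ of $P(t_0+\tau)$, such that $[a,v_+]\supset P[0,t_0]$. The reversed geodesic $[v_+,a]$ visits $p$ and then $P(t_0-\tau)$, the latter at a time $t\le3\tau$. The filled ball $\mathcal B_t^\bullet(v_+)$ lies in $W$, so it does not contain $a$. A second use of Lemma~\ref{L_merge} gives a rational point $u_+$ above $P$, within $D$-distance $\tau$ of $P(t_0-\tau)$, such that $p\in[u_+,v_+]$. This geodesic lies in $W$. In the same way we find $u_-,v_-$ below $P$ with $p\in[u_-,v_-]\subset W$.

The point $p$ cuts each of these two geodesics into two halves. Consider the union of one half of $[u_+,v_+]$ and one half of $[u_-,v_-]$. Its image under $\Psi$ runs inside the unit disc, from above the real axis to below it. For large $n$, the curve $\Psi(Q_n)$ runs in a thin strip about the real axis from near $-2$ to near $2$. So $Q_n$ meets all four of these unions. It follows that $Q_n$ meets both halves of $[u_+,v_+]$ or both halves of $[u_-,v_-]$. By uniqueness, $Q_n$ contains the segment between the two meeting points, and this segment contains $p$.
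\end{proof}

We write $E^\kappa$ for the closed $\kappa$-neighbourhood of a set $E$.

\begin{cor}\label{C_core}
Let $\Delta$ be an open disc and let $c>0$. There are disjoint closed discs $E_1,E_2\subset\Delta$ and a point $p$ such that the following hold.
\begin{enumerate}[nosep,label=(\roman*)]
\item There is a unique shortest path $\sigma$ from $E_1$ to $E_2$. It lies in $\Delta$, and $\len\sigma<c$.
\item For every neighbourhood $H$ of $\sigma$ and all small $\kappa>0$, every path from $E_1^\kappa$ to $E_2^\kappa$ of length at most $\len\sigma+\kappa$ lies in $H$. If it is a geodesic, then it contains $p$.
\end{enumerate}
\end{cor}

\begin{proof}
Take distinct rational points $a,b\in\Delta$ with $D(a,b)<\min\{c,D(a,\partial\Delta)\}$, and take $p$ from Proposition~\ref{P_sandwich}. By Lemma~\ref{L_AA} and uniqueness, as $r\to0$, paths from $\oB(a,2r)$ to $\oB(b,2r)$ of length at most $D(a,b)+r$ converge uniformly to $[a,b]$. So for a small rational $r$ they all lie in $\Delta$, and those which are geodesics contain $p$. Put $E_1=\oB(a,r)$ and $E_2=\oB(b,r)$. The path $\sigma$ exists by Lemma~\ref{L_AA} and is unique by Lemma~\ref{L_unique}. By Lemma~\ref{L_AA} again, the paths in (ii) converge to $\sigma$ as $\kappa\to0$.
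\end{proof}

\section{Traps}\label{S_traps}

In this section we prove Proposition~\ref{P_transit}. Put
\[
\Omega=\An(0;2,5),\qquad w=\min\{\across\An(0;1,2),\ \across\An(0;5,6)\}.
\]
All modifications of the field will be supported in $\Omega$, so they do not affect $w$.

Let $\delta=1/20$ and $p_1=1-(1-p_0)/4$. Choose $\Lambda\ge1$ so that, with probability at least $p_1$,
\begin{equation}\label{E_outer}
\around\An(0;5,6)<\Lambda w.
\end{equation}
We call a loop witnessing~\eqref{E_outer} an \emph{outer loop}. Using~\eqref{E_reg}, choose $\rho\in(0,\frac1{100})$ with $40\Lambda\rho^{1/2}\le\delta$ so that, with probability at least $p_1$,
\begin{equation}\label{E_reg2}
\text{all points of }\tfrac\rho2\ZZ^2\cap\An(0;\tfrac52,\tfrac92)\text{ are $\rho$-regular.}
\end{equation}

\subsection{Tunnels}

\begin{defn}
A \emph{crossing} is a path in $\overline\Omega$, with both ends on $\partial\Omega$ and length at most $2\Lambda w$, which is shortest among the paths in $U$ with the same ends. A compact set $V\subset\Omega$ is a \emph{trap} if some point of $\overline\Omega$ lies on all crossings that meet $V$. The lexicographically first such point is the \emph{trap point}.
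\end{defn}

By compactness, being a trap can be tested on finitely many crossings at a time. It is a local event.

\begin{defn}
A \emph{layout} is a triple $(u,x_1,x_2)$ such that $u\in(3+10\rho\ZZ)\cap[3,4]$, the points $x_1,x_2\in\frac\rho2\ZZ^2$ are within $\rho/2$ of $\partial B(0,u)$, and $|x_1-x_2|>6\rho$. Its \emph{portals} are the discs $O_j=\oB(x_j,2\rho)$. We put $O=O_1\cup O_2$.

A \emph{tunnel} for this layout is a pair $(\phi,V)$, where $\phi$ is smooth and supported in $\Omega$ and $V\subset\Omega$ is compact, such that:
\begin{enumerate}[nosep,label=(T\arabic*)]
\item $\phi\le0$ outside $B(0,u)$. There are loops in $O_1$ and $O_2$, surrounding $\oB(x_1,\rho)$ and $\oB(x_2,\rho)$ respectively, such that any two points of their union are joined by a path in $\Omega$ with $\len_\phi\le\delta w$.
\item Let $P$ be a path in $\overline\Omega-(V\cup\inte O)$ with $\len_\phi P\le2\Lambda w$. If $P$ meets $\partial\Omega$, or meets both portals, then $\phi\ge0$ on $P$.
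\item $V$ is a trap for $h+\phi$.
\end{enumerate}
\end{defn}

Thus a tunnel is a cheap route between the portals, it is of no use to a path avoiding $V$, and a geodesic which uses it is trapped.

Let $\mathcal C$ be the countable set of pairs $(\phi,V)$ in which $V$ is a finite union of closed rational squares, and
\begin{equation}\label{E_phi}
\phi=Mf_0(1-f_1)-M'f_2,\qquad f_0,f_1,f_2\in\mathcal F,\quad M,M'\in\mathbb N.
\end{equation}

\begin{lem}\label{L_tunnel}
Almost surely, every layout has a tunnel in $\mathcal C$.
\end{lem}

The idea is to raise a plateau along the intended route and then cut a very thin channel through it. The width of the channel is chosen after the height of the plateau. Because of this, small loops around points of the channel stay short although they run over the plateau.

\begin{proof}
\emph{The route.} Apply Corollary~\ref{C_core} to a disc $\Delta$ with closure in $\An(0;2,\frac52)$, with $c=\delta w/2$. Since $\sigma$ meets $E_1\cup E_2$ only at its ends, $E_1\cup\sigma\cup E_2$ consists of two discs joined by an arc. We can therefore draw disjoint Euclidean arcs $\alpha_1,\alpha_2$, where $\alpha_j$ runs from $x_j$ to the centre of $E_j$ inside $\An(0;2,u)\cup\inte O_j$, and avoids $\sigma\cup E_{3-j}\cup O_{3-j}$.

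Let $H\subset\Delta$ be a compact neighbourhood of $\sigma$ which avoids both arcs. Take $\kappa$ as in Corollary~\ref{C_core}(ii), so small that $E_1^\kappa$ and $E_2^\kappa$ are disjoint subsets of $\Delta$, and $E_j^\kappa$ avoids $\alpha_{3-j}$. Let $K_j$ be the union of three paths:
\begin{itemize}[nosep]
\item a loop in $\inte O_j$ surrounding $\oB(x_j,\rho)$;
\item a loop in $\inte E_j^\kappa$ surrounding $E_j$;
\item a path close to $\alpha_j$, from Lemma~\ref{L_loops}(ii).
\end{itemize}
We take the last path so close to $\alpha_j$ that $K_j$ is connected and lies in $\An(0;2,u)\cup\inte O_j$, that $K_j\cap H\subset\inte E_j^\kappa$, and that $K_1\cup O_1$ and $K_2\cup O_2$ are disjoint. Note that $\sigma$ meets both $K_1$ and $K_2$. Put $K=K_1\cup K_2$ and $d(z)=\dist(z,K\cup H)$.

\smallskip
\emph{The constants.} By compactness, we can choose $\theta>0$ so that:
\begin{enumerate}[nosep,label=(\arabic*$'$)]
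\item $\{d\le3\theta\}\subset\Omega$, and $\Pi:=\{d\le3\theta\}-\inte O$ lies in $\An(0;2,u)$;
\item $\dist(K_1\cup O_1,K_2\cup O_2)>8\theta$ and $\dist(H,O)>8\theta$;
\item every point within $2\theta$ of both $H$ and $K_j$ lies in $E_j^\kappa$.
\end{enumerate}
By Proposition~\ref{P_known}(i), there is an $m>0$ such that all paths in $\overline\Omega$ of diameter at least $\theta/2$ have length at least $m$. Choose $M$ with $e^{\xi M}m>2\Lambda w$, and $\beta>0$ with $3\beta<\min\{m,\kappa,\delta w\}$. Choose $M'$ so that the total length of the six paths forming $K$ is at most $e^{\xi M'}\beta$.

By Lemma~\ref{L_loops}(i), each point of $K_j$ is surrounded by a loop of length at most $e^{-\xi M}\beta$ which meets $K_j$ and lies in a small disc contained in $\Omega$. Finitely many such loops surround a neighbourhood of $K_j$. Hence there is a $\theta'\in(0,\theta/2)$ such that:
\begin{enumerate}[nosep,label=(\arabic*$'$),start=4]
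\item every path from $K_j^{\theta'}$ to $\partial\Omega$ is joined to $K_j$ by a path in $\Omega$ of length at most $e^{-\xi M}\beta$.
\end{enumerate}

\smallskip
\emph{The pair $(\phi,V)$.} Take $f_0=1$ on $\Pi$, supported in $\An(0;2,u)$. Take $f_1=1$ on $K\cup H$, supported in $\{d<\theta'\}$. Take $f_2=1$ on $K$, supported in $\{\dist(\cdot,K)<\theta'\}$. Define $\phi$ by~\eqref{E_phi}. Then $\phi\le M$ everywhere, and
\begin{align*}
&\phi=-M'\text{ on }K, &&\phi\le0\text{ on }H\text{ and outside }B(0,u),\\
&\phi=M\text{ on }\Pi\cap\{d\ge\theta'\}, &&\phi\ge0\text{ on }\{\dist(\cdot,K)\ge\theta'\}.
\end{align*}
Let $V$ be a finite union of closed rational squares with
\[
\{d\le\theta,\ \dist(\cdot,K\cup O)\ge4\theta\}\subset V\subset\{d<2\theta,\ \dist(\cdot,K\cup O)>3\theta\}.
\]
By the choice of $M$,
\begin{equation}\label{E_plateau}
\begin{gathered}
\text{every path in $\Pi$ with $\len_\phi\le2\Lambda w$ and diameter at least $\theta/2$}\\
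\text{meets }\{d<\theta'\}.
\end{gathered}
\end{equation}

\emph{Proof of \textup{(T1)}.} Any two points of $K$ are joined in $K\cup\sigma$ by a path with $\len_\phi\le\beta+\len\sigma\le\delta w$.

\smallskip
\emph{Proof of \textup{(T2)}.} Suppose that $\phi<0$ somewhere on $P$. Then $P$ meets $\{d<\theta'\}$, and by~\eqref{E_plateau} it stays in $\{d<\theta\}$. So it does not meet $\partial\Omega$. If it met both portals, it would contain a point at distance exactly $4\theta$ from $K_1\cup O_1$. By (2$'$), this point would be in $V$.

\smallskip
\emph{Proof of \textup{(T3)}.} Let $P$ be a crossing for $h+\phi$ with $P(t)\in V$. We show that $p\in P$.

Follow $P$ from time $t$ in either direction. By~\eqref{E_plateau}, it stays in $\{d<3\theta\}$ until it hits $O$, and so it hits $O$ before $\partial\Omega$. Its last stretch of diameter $\theta/2$ before it hits $O$ meets $\{d<\theta'\}$, and by (2$'$) it does so within $\theta'$ of $K$. Let $t_1$ be the last time before $t$, and $t_2$ the first time after $t$, at which $P$ is in $K^{\theta'}$. We have shown that these times exist and that $P'=P[t_1,t_2]$ lies in $\Pi$. Moreover $\phi\ge0$ on $P'$, and $P'$ has diameter at least $2\theta$.

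Suppose that $P(t_1)\in K_i^{\theta'}$ and $P(t_2)\in K_j^{\theta'}$. The first stretch of $P'$ of diameter $\theta/2$ meets $\{d<\theta'\}$, necessarily within $\theta'$ of $H$. So (3$'$) gives $P(t_1)\in E_i^\kappa$. Likewise $P(t_2)\in E_j^\kappa$.

By (4$'$), the parts of $P$ before $t_1$ and after $t_2$ are joined to $K_i$ and $K_j$ by paths in $\Omega$ with $\len_\phi\le\beta$. If $i=j$, the minimality of $P$ gives $m\le\len_\phi P'\le3\beta$, which is false. Hence $i\ne j$, and minimality gives
\[
\len P'\le\len_\phi P'\le3\beta+\len\sigma\le\len\sigma+\kappa.
\]
Let $Q$ be a $D_h$-geodesic with the same ends as $P'$. By Corollary~\ref{C_core}(ii), it lies in $H$, where $\phi\le0$. Therefore
\[
\len P'\le\len_\phi P'\le\len_\phi Q\le\len Q .
\]
So $P'$ is itself a $D_h$-geodesic, and Corollary~\ref{C_core}(ii) shows that $p\in P'$.
\end{proof}

There are finitely many layouts. So there is a finite deterministic list $\mathcal L\subset\mathcal C$ such that, with probability at least $p_1$, every layout has a tunnel in $\mathcal L$. We keep in $\mathcal L$ only pairs for which $V$ and the support of $\phi$ lie in $\Omega$. Choose $\Lambda'$ so that $(\phi,\phi)_\nabla\le\Lambda'$ for all listed $\phi$ and so that, with probability at least $p_1$, also $|(h,\phi)_\nabla|\le\Lambda'$ for all listed $\phi$.

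\begin{defn}
The pair $(0,1)$ is \emph{good} if these two events, \eqref{E_outer} and~\eqref{E_reg2} all occur. A general pair $(z,r)$ is good if this holds for $h(r\,\cdot+z)$.
\end{defn}

Being good is a local event of probability at least $p_0$. For a pair $i=(z_i,r_i)$, we carry all the notions above to $B(z_i,7r_i)$ by translation and dilation, and write $\Omega_i$, $w_i$ and so on, with lengths measured by $D_h$. A \emph{listed trap} of $i$ is a copy in $\Omega_i$ of a listed set $V$ which is a trap.

\subsection{Tolls}

Fix $R$, and normalize $h$ to have mean zero on $\partial B(0,R+2)$. Fix disjoint closed discs $X,Y$ and a number $g>0$. Let $\mathcal J$ be a finite deterministic set of pairs $i=(z_i,r_i)$ whose discs $\oB(z_i,7r_i)$ are disjoint, lie in $B(0,R+1)$ and avoid $X\cup Y$. Let $I$ be the set of $i\in\mathcal J$ for which \eqref{E_outer} holds and $g\le w_i<2g$. It does not change when functions supported in the $\Omega_i$ are added to $h$.

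The \emph{cost} of a path $P$ from $X$ to $Y$ is
\[
\len P+\delta g\cdot\#\{i\in I:\ P\text{ meets a listed trap of }i\}.
\]
Let $T=D(X,Y)$, and let $T^*\ge T$ be the infimum of the costs. We write $T(f)$ and $T^*(f)$ for these quantities computed with the field $h+f$.

\begin{pro}\label{P_count}
Let $\mathrm{Bad}(N)$ be the event that some path from $X$ to $Y$ of cost at most $T+\delta g$ meets $B(z_i,r_i)$ for at least $N$ good pairs $i\in I$. For every $q$ there is a constant $C_q$, not depending on $X,Y,g$ or $\mathcal J$, such that $\PP(\mathrm{Bad}(N))\le C_qN^{-q}$.
\end{pro}

\begin{proof}
Fix an integer $k\ge4\Lambda q$. We may assume that $N':=\lceil N/(6\Lambda)\rceil\ge k$.

\smallskip
\emph{Step 1: bypassing an annulus.} Let $i\in I$. A path from $X$ to $Y$ which meets the outer loop of $i$ can be rerouted along that loop, between its first and last visits to it. The new path avoids $\overline\Omega_i$ and pays no new toll. This has two consequences, which also hold for the modified fields.
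\begin{enumerate}[nosep,label=(\Alph*)]
\item Adding a function supported in $\Omega_i$ changes each of $T$ and $T^*$ by at most $2\Lambda g$.
\item If a path has cost at most $T^*+\delta g$, then its part between its first and last visits to the outer loop has length at most $\Lambda w_i+\delta g\le2\Lambda w_i$.
\end{enumerate}

\emph{Step 2: choosing layouts.} Suppose that $\mathrm{Bad}(N)$ occurs, and let $P$ be a path as in its definition. Then $T^*\le T+\delta g$, and (B) applies to $P$. Let $i$ be one of the $N$ good pairs, and use coordinates in which $i=(0,1)$.

For each $u\in(3+10\rho\ZZ)\cap[3,4]$, let $s(u)$ and $t(u)$ be the first and last times at which $P$ is on $\partial B(0,u)$. Choose $x_1(u),x_2(u)\in\frac\rho2\ZZ^2$ within $\rho/2$ of $P(s(u))$ and $P(t(u))$. For each $j$, the annuli $\An(x_j(u);\rho,2\rho)$ are disjoint as $u$ varies, and all of them are crossed by the part of $P$ described in (B). There are at least $1/(10\rho)$ values of $u$. So for some $u$, both annuli have $\across\le40\Lambda\rho w_i$. Fix this $u$, and write $x_1,x_2,s_i,t_i$ for the corresponding points and times.

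By~\eqref{E_reg2}, each of the annuli $\An(x_j;2\rho,3\rho)$ and $\An(x_j;8\rho,9\rho)$ contains a loop of length at most $\delta w_i$ surrounding its inner disc. Call the loops in the smaller annuli $\ell_1$ and $\ell_2$.

During $[s_i,t_i]$ the path crosses $\An(0;1,2)$ twice. Together with (B), this gives
\begin{equation}\label{E_interval}
2g\le2w_i\le t_i-s_i\le4\Lambda g.
\end{equation}
If $|x_1-x_2|\le6\rho$, then $P$ meets the larger loop around $x_1$ both before $s_i$ and after $t_i$. Rerouting along it lowers the cost by at least $2w_i-\delta w_i-\delta g>\delta g$, which is impossible. So $(u,x_1,x_2)$ is a layout. Let $(\phi_i,V_i)$ be a listed tunnel for it.

During $[s_i,t_i]$, the path spends time at least $2g$ in the disc of $i$, and these discs are disjoint. By~\eqref{E_interval}, each interval therefore meets at most $6\Lambda$ of the intervals, itself included. So we can select a set $I'$ of $N'$ pairs whose intervals are disjoint. For $S\subset I'$, put $\phi_S=\sum_{i\in S}\phi_i$.

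\smallskip
\emph{Step 3: digging tunnels lowers the cost.} We claim that if $J\subset I'$ and $|J|=k$, then
\begin{equation}\label{E_gain}
T^*(\phi_J)\le T^*-kg.
\end{equation}
Delete from $P$ the intervals $(s_i,t_i)$ with $i\in J$. By (T1) and the definition of $s_i$ and $t_i$, we have $\phi_J\le0$ on the remaining pieces. The piece ending at $s_i$ and the piece starting at $t_i$ both leave the disc of $i$, so they meet the loops in (T1). They can thus be joined in $\Omega_i$, for a length of at most $\delta w_i\le2\delta g$ and at most one further toll. The resulting path has cost at most $T^*+\delta g-k(2-3\delta)g$ for the field $h+\phi_J$. This gives~\eqref{E_gain}.

\smallskip
\emph{Step 4: an unused tunnel can be filled in.} Let $i\in S\subset I'$. Suppose that some path $Q$ from $X$ to $Y$ avoids $V_i$ and has cost less than $T^*(\phi_S)+\delta g$ for the field $h+\phi_S$. We claim that
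\begin{equation}\label{E_fill}
T^*(\phi_{S-\{i\}})\le T^*(\phi_S)+6\delta g.
\end{equation}
If $Q$ meets a portal of $i$, say $O_1$ first, delete its part between its first and last visits to $O_1$. If it meets $O_2$ afterwards, delete also the part between the first and last of these later visits to $O_2$. At most three pieces remain. They avoid $V_i\cup\inte O$, and each of them either leaves $\Omega_i$ or joins the two portals. By (B) and (T2), applied to their sub-paths in $\overline\Omega_i$, we have $\phi_i\ge0$ on all of them. So removing $\phi_i$ from the field does not lengthen them.

Each piece with an end in $O_j$ meets $\ell_j$. Joining the pieces along $\ell_1$ and $\ell_2$ adds a length of at most $2\delta w_i\le4\delta g$ and at most one toll. This proves~\eqref{E_fill}.

\smallskip
\emph{Step 5: many modifications can be recognized.} Let $T_i^*$ be the infimum of the costs of paths that meet no listed trap of $i$. For $S\subset\mathcal J$, let $F_S$ be the set of fields for which
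\[
S\subset I,\qquad T^*\le T+5\Lambda kg,\qquad T_i^*\ge T^*+\delta g\ \text{ for all }i\in S.
\]
Suppose that a field satisfies the second condition, and fix a path of cost less than $T^*+\delta g$. This path pays at most $100\Lambda k+1$ tolls. If the field lies in $F_S$, it pays one at each $i\in S$. Hence
\begin{equation}\label{E_few}
\sum_{S\subset\mathcal J}\mathbf 1_{F_S}\le2^{100\Lambda k+1}.
\end{equation}

Return to the event $\mathrm{Bad}(N)$. For $J\subset I'$ of size $k$, choose $S\subset J$ minimizing $T^*(\phi_S)+|S|g/2$. By~\eqref{E_gain}, $T^*(\phi_S)\le T^*-kg/2$, and so (A) gives $|S|\ge k/(4\Lambda)\ge q$. By minimality, $T^*(\phi_{S-\{i\}})\ge T^*(\phi_S)+g/2$ for each $i\in S$. Since $6\delta<1/2$, Step~4 shows that every path of cost less than $T^*(\phi_S)+\delta g$ meets $V_i$. By (T3), this set is a listed trap for $h+\phi_S$. Finally, (A) gives $T^*(\phi_S)-T(\phi_S)\le\delta g+4\Lambda kg$. Therefore $h+\phi_S\in F_S$.

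There are at least $(N'/k)^k$ choices of $J$, and a given $S$ lies in at most $(N')^{k-q}$ of them. So we obtain at least $k^{-k}(N')^q$ distinct sets $S$.

\smallskip
\emph{Step 6: conclusion.} Let $Z$ count the choices of a set $S\subset\mathcal J$ with $|S|\le k$, together with a copy $\phi_i$ of a listed function in $\Omega_i$ for each $i\in S$, such that $|(h,\phi_i)_\nabla|\le\Lambda'$ for all $i\in S$ and $h+\sum_{i\in S}\phi_i\in F_S$. We have shown that $Z\ge k^{-k}(N')^q$ on $\mathrm{Bad}(N)$. On the other hand, the $\phi_i$ have disjoint supports, so~\eqref{E_CM} and~\eqref{E_few} give
\[
\EE Z\le|\mathcal L|^ke^{2k\Lambda'}\sum_S\PP(h\in F_S)\le|\mathcal L|^ke^{2k\Lambda'}2^{100\Lambda k+1}.
\]
Markov's inequality completes the proof.
\end{proof}

\subsection{Every geodesic is trapped}

Let $\mathcal X_n$ be the set of trap points of the listed traps of all pairs in $\mathcal G_n$. It has finitely many points in each bounded set. So the following result implies Proposition~\ref{P_transit}.

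\begin{pro}\label{P_trapped}
Almost surely, for all $R,\eta>0$ and all large $n$, every geodesic in $B(0,R)$ of diameter at least $4\eta$ meets $\mathcal X_n$.
\end{pro}

\begin{proof}
It suffices to treat fixed $R$ and $\eta$. Normalize $h$ as above. Fix an integer $c\ge2/\chi$, and put $\rho_n=\eps_n^{2c+2}$. Consider all quadruples $(X,Y,g,\mathcal J)$ of the following form.
\begin{itemize}[nosep]
\item $X,Y$ are disjoint closed discs of radius $\rho_n$, centred in $\frac{\rho_n}2\ZZ^2\cap B(0,R+1)$.
\item $g\in[\eps_n^c,\eps_n^{-1}]$ is a power of $2$.
\item $\mathcal J$ consists of the pairs of $\mathcal G_n$ with a given radius, with centres in a given coset of $20\eps_n\ZZ^2$, and whose discs lie in $B(0,R+1)-(X\cup Y)$.
\end{itemize}
For given $X$ and $Y$, there are $O(n^2\eps_n^{-1/5})$ choices of $(g,\mathcal J)$. The total number of quadruples is at most a fixed power of $1/\eps_n$. By Proposition~\ref{P_count} and the Borel--Cantelli lemma, almost surely, for large $n$, the event $\mathrm{Bad}(\eps_n^{-1/2})$ fails for all of them.

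For large $n$, we also have the following. The conclusion of Lemma~\ref{L_cover} holds for good pairs. By~\eqref{E_reg}, all possible centres of $X$ and $Y$ are $\rho_n$-regular. By Proposition~\ref{P_known}(i), $w_i\ge2\eps_n^c$ for all $i\in\mathcal G_n$ whose discs lie in $B(0,R+1)$.

Next we reduce to geodesics of bounded length. Cover $\oB(0,R)$ by finitely many discs of radius $\eta/4$, and surround each by a loop in the concentric disc of radius $\eta/2$. The union of these loops has some finite $D$-diameter $L$. A geodesic in $B(0,R)$ of diameter at least $4\eta$ meets two of the loops at points at least $2\eta$ apart. So it has a sub-segment $\g$ of length at most $L$ whose ends $x,y$ satisfy $|x-y|=\eta$. Suppose that $\g$ avoids $\mathcal X_n$. In what follows, how large $n$ has to be does not depend on $\g$.

Consider the first visits of $\g$ to circles about $x$ whose radii run through $[\eta/8,\eta/4]$ in steps of $10\rho_n$. As in Step~2 above, one of these visits lies in a disc $X=\oB(x',\rho_n)$ of our family with $\across\An(x';\rho_n,2\rho_n)\le80L\rho_n/\eta$. By regularity, $X$ is surrounded by a loop in $B(x',3\rho_n)$ of length at most $80L\rho_n^{1/2}/\eta$. Choose $Y$ in the same way, using last visits to circles about $y$. Let $P$ be the part of $\g$ between the two chosen visits. The geodesic $\g$ meets the first loop before $P$ starts and the second after $P$ ends. Every path from $X$ to $Y$ meets both loops. Hence
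\begin{equation}\label{E_ends}
\len P\le D(X,Y)+160L\rho_n^{1/2}/\eta\le D(X,Y)+\delta\eps_n^c.
\end{equation}

The path $P$ meets every circle about $x$ with radius in $[\eta/3,2\eta/3]$. So it meets $B(z_i,r_i)$ for at least $\eta/(60\eps_n)$ good pairs $i\in\mathcal G_n$ whose discs avoid $X\cup Y$. Each of them has $2\eps_n^c\le w_i\le L$. By the pigeonhole principle, for some $(g,\mathcal J)$, at least $\eps_n^{-1/2}$ of them belong to $I$.

Finally, $P$ pays no toll. Indeed, if it met a listed trap of some $i\in I$, it would contain a geodesic in $\overline\Omega_i$ which meets the trap and has its ends on $\partial\Omega_i$. This geodesic lies between two visits of $P$ to the outer loop, so its length is at most $\Lambda w_i$. It is therefore a crossing, and it contains the trap point, contrary to our assumption. By~\eqref{E_ends}, the event $\mathrm{Bad}(\eps_n^{-1/2})$ occurs for $(X,Y,g,\mathcal J)$. This is a contradiction.
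\end{proof}

\section{Proof of main results}\label{S_proofs}

\subsection{Stable geodesics}

We begin with the first half of Theorem~\ref{T_typical}.

\begin{lem}\label{L_bubble}
Almost surely, for every geodesic $\g:[0,T]\to\CC$ and all $0<s<t<T$, the only geodesic from $\g(s)$ to $\g(t)$ is $\g[s,t]$.
\end{lem}

\begin{proof}
A trap point of $(z,r)$ depends only on the field in $B(z,7r)$, modulo constants. We apply Lemma~\ref{L_unique} to the countably many choices of two pairs in $\bigcup_n\mathcal G_n$ and two listed sets, using the empty set if a listed set is not a trap. It shows that, almost surely, all geodesics between two trap points coincide outside the two corresponding closed discs.

Suppose that $\g'$ is another geodesic from $\g(s)$ to $\g(t)$. It contains a point $v\notin\g$. By Proposition~\ref{P_trapped}, for large $n$ there are points $p\in\g[0,s]$ and $p'\in\g[t,T]$ in $\mathcal X_n$. Their discs lie within $14\eps_n$ of $\g$, and so avoid $v$ for large $n$. But $p$ and $p'$ are joined by a geodesic along $\g$, which avoids $v$, and by one through $\g'$, which contains $v$. This is a contradiction.
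\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_stable}]
Let $\g:[0,T]\to\CC$ run from $x$ to $y$. We may assume that $\eps<|x-y|/3$. Fix $R$ so that $B(0,R)$ contains $\g$ and all the $\g_n$. A finite set has only finitely many points off $\g$, and $\g_n$ eventually avoids them. So Proposition~\ref{P_transit} gives the following:
\begin{equation}\label{E_meet}
\begin{gathered}
\text{for each $\eta>0$ and all large $n$, every sub-segment of $\g_n$}\\
\text{of diameter at least $\eta$ meets $\g$.}
\end{gathered}
\end{equation}

Choose $0<s<t<T$ with $\g[0,s]\subset B(x,\eps/2)$ and $\g[t,T]\subset B(y,\eps/2)$. Take $\eta$ so small that $B(\g(s/2),3\eta)$ meets $\g$ only in $\g((0,s))$. For large $n$, this disc contains a sub-segment of $\g_n$ of diameter at least $\eta$. By~\eqref{E_meet}, $\g_n$ meets $\g((0,s))$. Similarly it meets $\g((t,T))$. By Lemma~\ref{L_bubble}, it contains $\g[s,t]$.

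The rest of $\g_n$ consists of two arcs, attached at $\g(s)$ and $\g(t)$ and otherwise disjoint from $\g[s,t]$. If the first arc left $B(x,\eps)$, it would have a sub-segment of diameter at least $\eps/2$ in $\oB(x,\eps)-B(x,\eps/2)$. This sub-segment would be disjoint from $\g$, which is impossible for large $n$ by~\eqref{E_meet}. The same applies to the second arc.
\end{proof}

\subsection{The geodesic frame}

\begin{proof}[Proof of Theorem~\ref{T_typical} and Corollary~\ref{C_frame}]
Uniqueness is Lemma~\ref{L_bubble}. Choose $0<s'<s$ and $t<t'<T$. Take rational points $a_n$ and $b_n$ converging, with respect to $D$, to $\g(s')$ and $\g(t')$. By Lemmas~\ref{L_AA} and~\ref{L_bubble}, the geodesics $[a_n,b_n]$ converge to $\g[s',t']$. By Theorem~\ref{T_stable}, they eventually contain $\g[s,t]$.

The geodesic frame is therefore contained in a countable union of sets isometric to intervals. It also contains a non-trivial one, so its dimension is $1$.
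\end{proof}

\subsection{Geodesic stars and networks}

\begin{proof}[Proof of Theorem~\ref{T_stars}]
Consider the paths in $\overline\Omega$ which join its two boundary circles and are shortest among the paths in $U$ with the same ends. Let $\nu$ be the supremum of the sizes of disjoint families of such paths. We claim that $\nu<\infty$ almost surely.

Take loops around $\An(0;2,3)$ and $\An(0;4,5)$, and a path in $U$ joining them. Each of the paths under consideration meets both loops. So it has a sub-path of diameter at least $1$ and length at most $L$, for some $L$ not depending on the path. Cut this sub-path into a bounded number of pieces, each of length less than $D(\overline\Omega,\partial U)$. Every piece is then a $D$-geodesic, and one of them has diameter bounded below. The claim follows from Proposition~\ref{P_transit}.

Choose $k$ so that the local event $\{\nu\le k\}$ has probability at least $p_0$. If a $(k+1)$-star lies in $B(z,r)$ and $r$ is small enough, then its arms show that this event fails for $(z,r)$. By Lemma~\ref{L_cover}, there is no $(k+1)$-star.

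Now let $x\ne y$. If two geodesics from $x$ to $y$ meet at interior points arbitrarily close to $x$, then by Lemma~\ref{L_bubble} they agree near $x$. Otherwise they are disjoint near $x$, apart from $x$ itself. So the geodesics from $x$ to $y$ have at most $k$ distinct germs at $x$, and likewise at $y$. By Lemma~\ref{L_bubble}, each is determined by its two germs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_three}]
By Proposition~\ref{P_root}(i) and Lemma~\ref{L_bubble}, an interior point of a geodesic from $a$ is joined to $a$ by only one geodesic. In particular, two distinct geodesics from $a$ to a point $y$ agree up to some time, and are then disjoint until they reach $y$.

Call $y$ a \emph{triple point} if it is joined to $a$ by at least three geodesics. We claim that there are only countably many. Given $y$, choose interior points $q_1,q_2,q_3\in\bigcup_n\mathcal X_n$ on the disjoint final parts of three such geodesics. None of the $q_j$ lies on the geodesic from $a$ to another. Suppose that three points $y,y',y''$ yield the same $(q_1,q_2,q_3)$. For each $j$, the chosen geodesics from $q_j$ to $y,y',y''$ form a tree which has these three points as leaves. By the first paragraph, the three trees are otherwise disjoint. This embeds $K_{3,3}$ in the plane, which is impossible. The claim follows.

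For $\psi\in\mathcal F$, let $A_\psi$ be the event that some $y$ is joined to $a$ by three geodesics which avoid the support of $\psi$, and by a fourth on which $\psi$ is not identically zero. It suffices to show that each $A_\psi$ is null. By~\eqref{E_CM}, almost surely the set $\mathcal Y$ of points which are triple for $h+t'\psi$, for some rational $t'$, is countable.

Suppose that $h+t\psi\in A_\psi$, as witnessed by $y$. The first three geodesics remain geodesics for all $t'>t$, so $y\in\mathcal Y$. As in the proof of Lemma~\ref{L_unique}, the locally Lipschitz function $s\mapsto D_{h+s\psi}(a,y)$ is not differentiable at $t$. Since $\mathcal Y$ is countable, the set of such $t$ has Lebesgue measure zero. By Fubini's theorem and~\eqref{E_CM}, $\PP(A_\psi)=0$.
\end{proof}

\section{Related models}\label{S_models}

Our constants are not explicit. In the Brownian map, Miller and Qian~\cite{MQ} show that the largest number of geodesics between two points is $9$, and they give a rate in Theorem~\ref{T_stable}. We have not determined either of these for $\xi\ge\xi_c$. Subcritical strong confluence has been used in~\cite{BK2} to show that extremal behaviour, such as the Euclidean dimension, is uniform along geodesics. Theorem~\ref{T_typical} supplies the corresponding input for $\xi\ge\xi_c$, although the rest of that argument would have to be adapted.

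Confluence has also been established in other planar geometries, such as Kendall's Poisson roads metric (Blanc, Curien and Kahn~\cite{BCK}). Proposition~\ref{P_count} uses the law of the field only through the bounded price of digging a tunnel. It may therefore be useful for other local random metrics in which geodesics from a fixed point are known to merge.

\end{document}
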